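# A Short Proof of the Spectral Characterization of Connected Odd-bipartite Uniform Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao, Shan and Wu proved that a connected $k$-uniform hypergraph has the same Laplacian and signless Laplacian H-spectrum exactly when $k$ is even and the hypergraph is odd-bipartite, and that the two spectra then agree with multiplicities. We give a proof that uses only the definitions. Take a real null vector of the signless Laplacian tensor, choose an edge on which the product of its entries is largest in absolute value, and multiply the $k$ equations belonging to that edge. This one step gives both the parity of $k$ and the bipartition. The equality of multiplicities is read off from the defining properties of the determinant. With weights on the edges, the same step also proves their results on the adjacency spectrum and on the spectral radii.

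## 1. Introduction

Eigenvalues of tensors were introduced by Qi [12] and Lim [10] in 2005. They have since been used to extend many facts about the spectra of graphs to uniform hypergraphs. This paper concerns the extension of the spectral test for bipartiteness. We begin with the definitions.

Let $\mathbb T=(t_{i_1\cdots i_k})$ be a complex tensor of order $k\ge2$ and dimension $n$, and let $\mathbb I$ be the unit tensor. For $x\in\mathbb C^n$, the vector $\mathbb Tx$ has components
$$(\mathbb Tx)_i=\sum_{i_2,\dots,i_k=1}^n t_{ii_2\cdots i_k}x_{i_2}\cdots x_{i_k}.$$
A number $\lambda$ is an *eigenvalue* of $\mathbb T$ if $(\lambda\mathbb I-\mathbb T)x=0$ for some $x\ne0$. It is an *H-eigenvalue* if $x$ can be chosen real. We write $Hspec(\mathbb T)$ for the set of H-eigenvalues and $\rho(\mathbb T)$ for the largest modulus of an eigenvalue.

The determinant of $\mathbb T$ is the resultant of the system $\mathbb Tx=0$. As in [15], we define it by its standard characterization.

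**Definition 1.1** ([8]; see also [5, Chapter 3]): The determinant $\det(\mathbb T)$ is the only polynomial in the entries of $\mathbb T$ with the following properties:

(a) it vanishes precisely when $\mathbb Tx=0$ has a nonzero complex solution;

(b) it takes the value 1 at $\mathbb I$;

(c) it is irreducible.

The *spectrum* $Spec(\mathbb T)$ is the multiset of roots of $\det(\lambda\mathbb I-\mathbb T)$.

Throughout, $G=(V,E)$ is a $k$-uniform hypergraph with $V=\{1,\dots,n\}$ and at least one edge, and $d_i$ is the degree of vertex $i$. If $G$ is connected, then every $d_i$ is positive, and any two edges are joined by a chain of edges in which consecutive members meet.

**Definition 1.2** ([4, 13]): The adjacency tensor $\mathbb A$ of $G$ has entry $1/(k-1)!$ in position $(i_1,\dots,i_k)$ when $\{i_1,\dots,i_k\}\in E$, and entry 0 elsewhere. Let $\mathbb D$ be the diagonal tensor of degrees. The Laplacian and signless Laplacian tensors are $\mathbb L=\mathbb D-\mathbb A$ and $\mathbb Q=\mathbb D+\mathbb A$.

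For an edge $f$, write $x^f=\prod_{j\in f}x_j$. Definition 1.2 gives
$$x_i(\mathbb Ax)_i=\sum_{f\ni i}x^f. \tag{1.1}$$

**Definition 1.3** ([9]): For even $k$, the hypergraph $G$ is *odd-bipartite* if some proper subset $V_1$ of $V$ meets every edge in an odd number of vertices.

In [15, Theorem 2.2], Shao, Shan and Wu characterized the connected odd-bipartite hypergraphs by the equation $Hspec(\mathbb L)=Hspec(\mathbb Q)$. Their proof uses the Perron–Frobenius theorem for tensors [6], the equality case of a comparison theorem of Yang and Yang [16], and Shao's theorem that diagonal similar tensors have the same spectrum [14].

A shorter known route goes through the eigenvalue 0, as in [18, Theorem 3.4]. Hu and Qi [9, Sections 4 and 5] start from a *vertex* at which a null vector of $\mathbb Q$ has largest modulus. They show that the entries are $k$-th roots of unity up to a common factor, exclude odd $k$ by a congruence, and then specialize to real vectors. In [15, Theorem 2.5], real null vectors are treated by the arithmetic-geometric mean inequality when $k$ is even, and the odd case is quoted from [9]. Bu, Zhou and Sun [3, Theorem 3.8] extend the characterization to non-uniform hypergraphs. They also use diagonal similarity, and they rule out odd $k$ by a separate argument.

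In Section 2 we keep the passage through the eigenvalue 0, and the classical change of signs used in [9, 15]. We simplify the rest in two ways.

First, we start from an extremal *edge*. There is then no need to normalize the vector, to show that its entries have equal modulus, or to treat odd $k$ separately. Multiplying eigenvalue equations at an extremal product of entries is an old device in eigenvalue localization; see Brauer [1] and, for tensors, [2]. We have not seen it applied to this theorem.

Second, we obtain the multiplicities from the uniqueness in Definition 1.1, which is a standard way to prove identities for resultants. This removes the need for the similarity theorem of [14], for product formulas for determinants, and for products of tensors.

In Section 3 we apply the same argument to Theorems 2.3 and 2.4 of [15]. Section 2 does not depend on it.

## 2. The Laplacian and signless Laplacian spectra of connected odd-bipartite hypergraphs

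Conditions (1)–(3) below form Theorem 2.2 of [15]. Condition (4) is that of [15, Theorem 2.5].

**Theorem 2.1**: For a connected $k$-uniform hypergraph $G$, the following are equivalent:

(1) $k$ is even and $G$ is odd-bipartite.

(2) $Spec(\mathbb L)=Spec(\mathbb Q)$ and $Hspec(\mathbb L)=Hspec(\mathbb Q)$.

(3) $Hspec(\mathbb L)=Hspec(\mathbb Q)$.

(4) $0\in Hspec(\mathbb Q)$.

**Proof.** (1) $\Longrightarrow$ (2): Let $P=\mathrm{diag}(p_1,\dots,p_n)$, where $p_i=-1$ on $V_1$ and $p_i=1$ elsewhere. For any tensor $\mathbb T$, let $\mathbb T'$ have entries $p_{i_1}\cdots p_{i_k}t_{i_1\cdots i_k}$. Since $p_i^2=1$, we have
$$\mathbb T'(Py)=P(\mathbb Ty)\qquad(y\in\mathbb C^n). \tag{2.1}$$
By (1), this operation fixes diagonal tensors and sends $\mathbb A$ to $-\mathbb A$. Thus $(\lambda\mathbb I-\mathbb L)'=\lambda\mathbb I-\mathbb Q$. As $P$ is real and invertible, (2.1) gives $Hspec(\mathbb L)=Hspec(\mathbb Q)$.

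The polynomial $\mathbb T\mapsto\det(\mathbb T')$ satisfies (a) by (2.1), and (b) because $\mathbb I'=\mathbb I$. It satisfies (c) because changing the signs of variables preserves irreducibility. Hence $\det(\mathbb T')=\det(\mathbb T)$, and the choice $\mathbb T=\lambda\mathbb I-\mathbb L$ gives $Spec(\mathbb L)=Spec(\mathbb Q)$.

(2) $\Longrightarrow$ (3) $\Longrightarrow$ (4): The first implication is trivial. The second holds because $\mathbb L$ sends the all-ones vector to 0.

(4) $\Longrightarrow$ (1): Let $\mathbb Qx=0$ with $x$ real and nonzero. By (1.1),
$$-x_i^k=\frac1{d_i}\sum_{f\ni i}x^f\qquad(i\in V). \tag{2.2}$$
Let $e$ be any edge with $|x^e|$ largest. Since $x\neq0$, (2.2) shows that $x^e\ne0$. For $i\in e$, the number $r_i=-x_i^k/x^e$ is the mean of the ratios $x^f/x^e$ with $f\ni i$. These ratios lie in $[-1,1]$, and one of them is 1. Therefore
$$-1<r_i\le1\quad(i\in e),\qquad\text{while}\qquad\prod_{i\in e}r_i=(-1)^k\,\frac{(x^e)^k}{(x^e)^k}=(-1)^k.$$
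The product has absolute value 1, so every $r_i$ equals 1. It follows that $k$ is even, that $x^e=-x_i^k<0$, and that $x^f=x^e$ for every edge $f$ meeting $e$.

The same argument now applies to each such $f$, so connectivity gives $x^f<0$ for all edges $f$. Hence $V_1=\{i: x_i<0\}$ meets every edge in an odd number of vertices. It is a proper subset of $V$ because $k$ is even. $\square$

## 3. The adjacency spectra and the spectral radii of connected uniform hypergraphs

The next two theorems involve spectral radii, so we need the existence of a Perron vector. We do not need the comparison theorem of [16].

**Lemma 3.1** ([6, 16]): If $G$ is connected and $\mathbb T$ is $\mathbb A$ or $\mathbb Q$, then $\rho(\mathbb T)$ is an eigenvalue of $\mathbb T$ with a positive eigenvector.

The last step of Theorem 2.1 has the following weighted form.

**Lemma 3.2**: Let $G$ be connected, let $c_f>0$ for $f\in E$, and let $\theta_i\in\mathbb C$ satisfy $|\theta_i|\ge1$ for $i\in V$. Suppose that a nonzero $z\in\mathbb C^n$ satisfies
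$$\theta_iz_i^k=\frac{\sum_{f\ni i}c_fz^f}{\sum_{f\ni i}c_f}\qquad(i\in V). \tag{3.1}$$
Then every edge $e$ satisfies $\prod_{i\in e}\theta_i=1$, and $\theta_iz_i^k=z^e\ne0$ for all $i\in e$. In particular, $|\theta_i|=1$ for all $i$.

**Proof.** Let $e$ be any edge with $|z^e|$ largest. By (3.1), $z^e\neq0$. For $i\in e$, the number $r_i=\theta_iz_i^k/z^e$ is a mean, with positive weights, of the ratios $z^f/z^e$ with $f\ni i$. These lie in the closed unit disc and include 1. So $|r_i|\le1$, with equality only if all these ratios are 1.

But $\prod_{i\in e}r_i=\prod_{i\in e}\theta_i$ has modulus at least 1. Hence every $r_i$ is 1, which proves the assertions for $e$. Also $z^f=z^e$ whenever $f$ meets $e$, so connectivity carries the assertions to every edge. $\square$

**Theorem 3.1** ([15, Theorem 2.3]): For a connected $k$-uniform hypergraph $G$, the following are equivalent:

(1) $k$ is even and $G$ is odd-bipartite.

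(2) $Spec(\mathbb A)=-Spec(\mathbb A)$ and $Hspec(\mathbb A)=-Hspec(\mathbb A)$.

(3) $Hspec(\mathbb A)=-Hspec(\mathbb A)$.

**Proof.** (1) $\Longrightarrow$ (2): In the proof of Theorem 2.1 we have $(\lambda\mathbb I-\mathbb A)'=\lambda\mathbb I+\mathbb A$. So $\mathbb A$ and $-\mathbb A$ have the same spectrum and the same H-spectrum. Clearly $Hspec(-\mathbb A)=-Hspec(\mathbb A)$. Since the determinant is a homogeneous polynomial [8], also $Spec(-\mathbb A)=-Spec(\mathbb A)$.

(2) $\Longrightarrow$ (3) is trivial.

(3) $\Longrightarrow$ (1): Let $w$ be a positive eigenvector for $\rho=\rho(\mathbb A)$. By (3), $-\rho$ has a real eigenvector $x$. Put $z_i=x_i/w_i$ and $c_f=w^f$. By (1.1),
$$\sum_{f\ni i}c_f=\rho w_i^k,\qquad \sum_{f\ni i}c_fz^f=-\rho w_i^kz_i^k.$$
So (3.1) holds with $\theta_i=-1$. Lemma 3.2 shows that $k$ is even and that $z^e<0$ for every edge $e$. Take $V_1=\{i:z_i<0\}$. $\square$

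**Theorem 3.2** ([15, Theorem 2.4]): For a connected $k$-uniform hypergraph $G$, the equalities $\rho(\mathbb L)=\rho(\mathbb Q)$ and $Spec(\mathbb L)=Spec(\mathbb Q)$ are equivalent.

**Proof.** Equal spectra have equal radii. Conversely, let $x$ be an eigenvector of $\mathbb L$ for an eigenvalue $\mu$ with $|\mu|=\rho=\rho(\mathbb Q)$. Let $w$ be a positive eigenvector of $\mathbb Q$ for $\rho$, and put $z_i=x_i/w_i$ and $c_f=w^f$. By (1.1),
$$\sum_{f\ni i}c_f=(\rho-d_i)w_i^k>0,\qquad \sum_{f\ni i}c_fz^f=(d_i-\mu)w_i^kz_i^k.$$
So (3.1) holds with $\theta_i=(d_i-\mu)/(\rho-d_i)$, and $|\theta_i|\ge1$ by the triangle inequality. Lemma 3.2 gives $|\mu-d_i|=|\mu|-d_i$. Since $d_i>0$, this forces $\mu=\rho$. Thus $\theta_i=-1$, and $z^e=-z_i^k\ne0$ whenever $i\in e$.

Now let $\mathbb T'$ have entries $z_{i_1}^{1-k}z_{i_2}\cdots z_{i_k}t_{i_1\cdots i_k}$. This operation multiplies each entry by a nonzero constant, fixes diagonal tensors, and sends $\mathbb A$ to $-\mathbb A$. With $Z=\mathrm{diag}(z_1,\dots,z_n)$, it satisfies $\mathbb T'y=Z^{1-k}\big(\mathbb T(Zy)\big)$. So $\det(\mathbb T')$ again has properties (a)–(c), and hence equals $\det(\mathbb T)$. Taking $\mathbb T=\lambda\mathbb I-\mathbb L$ finishes the proof. $\square$

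## 4. Final Remarks

Connectivity cannot be dropped from Theorem 2.1. For $k=2$, the disjoint union of a triangle and a hexagon is not bipartite, yet $Hspec(\mathbb L)=Hspec(\mathbb Q)=\{0,1,3,4\}$.

The null vector in Theorem 2.1 must be real in order to define $V_1$. By [17], the equation $Spec(\mathbb L)=Spec(\mathbb Q)$ characterizes the odd-colorable hypergraphs of Nikiforov [11]. When $4$ divides $k$, there are connected odd-colorable hypergraphs that are not odd-bipartite [7, 11]. So the condition on the H-spectra cannot be omitted from (2).
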